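\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{{\mathbb R}}
\newcommand{\pa}{\partial}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\numberwithin{prop}{section}

\begin{document}
\title[Transverse instability in arbitrary depth]
{Transverse instability of solitary water waves with surface tension in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a line solitary water wave with surface tension has Morse index at least one if
its height is less than an absolute fraction of the capillary length, or more than $3/2$
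capillary lengths. The depth, the Bond number, the speed and the shape of the wave are
arbitrary. In deep water, the same holds for every height if the speed is small or close to the
minimal phase speed. Any such wave which is energetically stable in the plane is therefore
linearly unstable under transverse perturbations. The remaining waves of intermediate height
are not covered.
\end{abstract}

\tableofcontents

\section{Introduction}

Surface tension gives rise to a large variety of solitary water waves. For strong surface
tension, there are the waves of depression of Amick and Kirchg\"assner \cite{AK}. For weak
surface tension and in deep water, there are the wave packets of \cite{IK,IKi}. Near the Bond
number $1/3$, there are infinitely many waves with several troughs \cite{BGT}. Finally,
computations in deep water reach large waves with an overhanging profile \cite{LH}. Each of
these plane flows defines a three-dimensional flow which is invariant in one horizontal
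direction, called a line solitary wave. One expects none of them to withstand perturbations
which vary along the crest.

For the waves of \cite{AK}, the linear transverse instability was obtained in
\cite{Bridges,GHS,PS} and the nonlinear instability by Rousset and Tzvetkov \cite{RT}. The
linear instability of the small wave packets in finite depth is due to Groves, Sun and
Wahl\'en \cite{GSW}. In deep water, the results that we know of rely on formal expansions and
computations \cite{KA}. Without surface tension the picture is different, since the small
solitary waves are linearly stable in a weighted space \cite{RS}.

The proofs in \cite{GHS,PS,RT,GSW} concern one particular family of waves, and they take their
spectral information from the KdV or the nonlinear Schr\"odinger approximation. The criterion
of \cite{Bridges,KA} applies at any amplitude, but it requires the energy to decrease with the
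speed along a branch, which is not known a priori. In all these approaches, the instability
comes from a negative direction of the linearized Hamiltonian. Thus the basic question is
whether a solitary wave can be a local minimizer of the augmented Hamiltonian. Such a wave
would have no unstable mode at all. Our aim is to exclude this possibility by working directly
on the Euler equations, for an arbitrary solution and with no model equation.

We first recall the equations and define the solitary waves and their Morse index. We then
state the results, say what they leave open, and describe the proofs.

\subsection{The water waves system with surface tension}
We choose units in which the density, the gravity and the coefficient of surface tension are
equal to one. The unit of length is then the capillary length. The fluid lies below a free
surface and above the bottom $z=-h$, where $h\in(0,\infty]$, and the Bond number is $1/h^2$. The
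coordinates are $(x,y,z)$. The velocity is the gradient of a harmonic function $\phi$, the
boundaries are impermeable, and on the free surface
\begin{equation}\label{euler}
\pa_t\phi+\tfrac12|\nabla\phi|^2+z-\mathcal K=\text{constant}.
\end{equation}
Here $\mathcal K$ is the sum of the principal curvatures, counted positively at a trough.

\subsection{The line solitary waves}
We use conformal coordinates, which allow overhanging profiles. Let
$\mathcal S=\{w=\alpha+i\beta:\ -h<\beta<0\}$ and
$$
\cC=D\coth(hD)\quad(h<\infty),\qquad \cC=|D|\quad (h=\infty),\qquad D=-i\pa_\alpha .
$$
To a real function $\eta\in H^\infty(\R)$ we associate a holomorphic map $Z=x+iz$ on
$\mathcal S$, such that $\Im Z-\beta$ is the bounded harmonic function equal to $\eta$ on
$\beta=0$ and, if $h<\infty$, to zero on $\beta=-h$. We assume that $Z$ is one-to-one and that
$Z'\neq0$ on $\overline{\mathcal S}$, and we write
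$$
\log Z'=\tau+i\theta,\qquad q=e^{-\tau},
$$
with $\tau,\theta\to0$ at infinity. The fluid domain is $\Omega=Z(\mathcal S)$, the free surface
is $\Gamma=Z(\R)$, and $\theta$ is the inclination of $\Gamma$. A prime denotes $d/d\alpha$ and a
dot denotes $d/ds$, where $s$ is the arclength on $\Gamma$. Thus $d\alpha=q\,ds$,
$\dot\eta=\sin\theta$, and the curvature is $\kappa=\dot\theta$.

In the frame of a wave of speed $c>0$, the complex potential is $cw$ and the fluid moves along
$\Gamma$ with speed $v=cq$. We set
$$
b=\frac{c^2}2,\qquad n=bq^2,\qquad M=b-\eta .
$$
Then \eqref{euler} reads
\begin{equation}\label{bern}
\kappa=n-M .
\end{equation}
A \emph{solitary wave} is a solution of \eqref{bern} as above with $\eta\not\equiv0$. Its
\emph{height} is $H=\sup\eta-\inf\eta$. In deep water, the minimal phase speed of linear waves
is $c=\sqrt2$, that is $b=1$.

\subsection{Stability with respect to one-dimensional perturbations}
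As we recall in Section~\ref{seclin}, if we minimize the linearized Hamiltonian with respect to
the potential, we get the following quadratic form in the normal displacement
$\zeta\in H^1(\Gamma)$:
\begin{equation}\label{Q}
Q(\zeta)=\int\big(\dot\zeta^2+W\zeta^2\big)\,ds-2b\int q\zeta\,\cC(q\zeta)\,d\alpha,
\qquad W=\cos\theta+n^2-M^2 .
\end{equation}
The \emph{Morse index} $m\in\{0,1,\dots,\infty\}$ of the wave is the supremum of the dimensions
of the subspaces on which $Q$ is negative definite.

The energy method \cite{GSS} proves stability in the plane by showing that the wave minimizes
the energy locally at fixed momentum. This is how the stability results of Mielke \cite{Mielke},
Buffoni \cite{Buffoni} and Groves and Wahl\'en \cite{GW1,GW2} are obtained. For such a minimizer,
the linearized Hamiltonian is nonnegative on a hyperplane, and hence $m\le1$.

\subsection{Main results}
Our first result gives the negative direction.

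\begin{theorem}[Negative direction]\label{main}
There is an absolute constant $\delta>0$ such that a solitary wave has Morse index $m\ge1$ in
each of the following cases:
\begin{itemize}
\item[i)] $H\ge 3/2$, or more generally $\inf\eta\le b-3/2$, or $\cos\theta\le-1/8$ at some point;
\item[ii)] $H\le\delta$;
\item[iii)] $1/\delta\le h\le\infty$ and $c\ge\sqrt2-\delta$;
\item[iv)] $h=\infty$ and $c\le1/2$.
\end{itemize}
\end{theorem}

No symmetry, monotonicity or nondegeneracy is assumed, and the wave need not belong to a branch.
In i) and ii), the depth and the speed are arbitrary. Note that ii) requires no bound on the
curvature, on the length of the wave or on the ratio of its height to the depth. In particular,
it is uniform across the Bond number $1/3$ and it contains the waves of \cite{BGT}. In iii) and
iv), there is no assumption at all on the wave.

We next turn to perturbations proportional to $e^{\sigma t+iky}$. We speak of an
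\emph{unstable mode} if $\Re\sigma>0$. For $k>0$, the form $Q$ is replaced by a form $Q_k$ defined
in \eqref{Qk}. We denote its Morse index by $m(k)$ and we set $m(0)=m$.

\begin{theorem}[Transverse instability]\label{inst}
Consider a solitary wave with $m<\infty$.
\begin{itemize}
\item[i)] If $m(k_1)$ is odd for some $k_1\ge0$, then there is $k_2>k_1$ such that there is an
unstable mode, with $\sigma$ real, for every $k\in(k_1,k_2)$.
\item[ii)] If $m=1$, then there is $k_0\in(0,\infty)$ such that there is an unstable mode for every
$k\in(0,k_0)$ and none for $k\ge k_0$.
\end{itemize}
\end{theorem}

Together, the two theorems give the following statement.

\begin{cor}\label{cormin}
In each of the cases of Theorem~\ref{main}, a solitary wave which minimizes the energy locally
at fixed momentum is transversely unstable. Its unstable transverse frequencies $k>0$ form an
interval $(0,k_0)$.
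\end{cor}

This applies to the small minimizers for every Bond number and in deep water. For the passage
from an unstable mode to nonlinear instability, which we do not discuss, we refer to \cite{RT}
and to the recent work of Shatah and Zeng \cite{SZ}.

These results fall short of the instability of all solitary waves, in two respects. First, we do
not exclude a wave of index zero and of height $\delta<H<3/2$ whose parameters are outside iii)
and iv). The constant $\delta$ is not computed. Second, a negative direction gives an unstable
mode only when $m$ is finite and some $m(k)$ is odd. We do not treat the case where all the
jumps of $m(k)$ are even.

\subsection{Outline of the paper}
The difficulty is that the nonlocal term in \eqref{Q} has the wrong sign for the maximum
principle. The translation mode $\sin\theta$ changes sign, but this does not produce a negative
direction as it does in Sturm's theory. We shall bound $Q$ from above by local expressions, in
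two different ways. Neither bound involves the depth.

\begin{itemize}
\item In Section~\ref{seclin}, we write the linearized equations and collect some elementary
properties of solitary waves.

\item In Section~\ref{secschro}, we evaluate $Q$ on complex functions, for which $\cC\ge D$. A
change of gauge then bounds $Q$ by the Schr\"odinger operator $-\pa_s^2+\cos\theta-M^2$ on
$\Gamma$. This gives i). Complex test functions are a classical device for the index of minimal
surfaces \cite{MM}, and the second variation of water waves was written as a local operator plus
a multiple of $\cC$ by Plotnikov \cite{Plot}.

\item In Section~\ref{secsecond}, we compare the test function with the second derivative of the
wave. This is suggested by the identity $3J''(u_{xx},u_{xx})=J^{(4)}(u_x,u_x,u_x,u_x)$, which
holds formally at a critical point $u$ of any translation invariant functional $J$. It explains
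why the quadratic and the cubic terms cancel in our bound. In Section~\ref{secsmall}, we make the
bound pointwise negative by adding an exact derivative. This gives ii).

\item In Section~\ref{secdeep}, we combine these two tools with Cauchy's theorem to get iii) and
iv).

\item In Section~\ref{secinst}, we prove Theorem~\ref{inst}. The argument is the parity rule of
Kelvin and Tait for gyroscopic systems, together with the monotonicity in $k$ used in
\cite{RT,RT2}.
\end{itemize}

\section{The linearized equations about the solitary wave}\label{seclin}

Let $\zeta e^{iky}$ be the normal displacement of the surface, and let $\varphi e^{iky}$ be the
trace on $\Gamma$ of the perturbation of the potential. For $k>0$, let
$G_k:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ be the Dirichlet--Neumann operator of $\Delta-k^2$ in
$\Omega$, with the Neumann condition on the bottom. It is a positive isomorphism.

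The variation of $\mathcal K$ is $\ddot\zeta-k^2\zeta+\kappa^2\zeta$. Since the flow is
irrotational, the normal derivative of $v^2/2$ is $\kappa v^2=2n\kappa$. Moreover,
$2n\kappa-\kappa^2=n^2-M^2$ by \eqref{bern}. The linearized kinematic and dynamic conditions are
therefore
\begin{equation}\label{lin}
\pa_t\zeta+\cV\zeta=G_k\varphi,\qquad
\pa_t\varphi-\cV^*\varphi+(P+k^2)\zeta=0,
\end{equation}
where $\cV\zeta=\pa_s(v\zeta)$ and $P=-\pa_s^2+W$. An unstable mode is a nonzero solution
$e^{\sigma t}(\zeta,\varphi)$ with $(\zeta,\varphi)\in H^1\times H^{1/2}$ and $\Re\sigma>0$.

The Hamiltonian of \eqref{lin} is one half of
$\langle G_k\varphi,\varphi\rangle-2\langle\cV\zeta,\varphi\rangle+\langle(P+k^2)\zeta,\zeta\rangle$.
The minimum of this expression with respect to $\varphi$ is
\begin{equation}\label{Qk}
Q_k(\zeta)=\langle(P+k^2)\zeta,\zeta\rangle-\langle G_k^{-1}\cV\zeta,\cV\zeta\rangle .
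\end{equation}
We set $Q_0=Q$.

\begin{lem}\label{mono}
For every $\zeta\in H^1$, the function $k\mapsto Q_k(\zeta)-k^2|\zeta|_{L^2}^2$ is continuous and
nondecreasing on $[0,\infty)$. Moreover, for some $C>0$,
\begin{equation}\label{garding}
Q(\zeta)\ge\tfrac12|\zeta|_{H^1}^2-C|\zeta|_{H^{-1/2}}^2 .
\end{equation}
\end{lem}

\begin{proof}
For $k>0$, we have
$$
\langle G_k^{-1}\cV\zeta,\cV\zeta\rangle=\sup_{\Phi\in H^1(\Omega)}
\Big(2\int_\Gamma\Phi\,\cV\zeta\,ds-\int_\Omega\big(|\nabla\Phi|^2+k^2\Phi^2\big)\Big).
$$
The right-hand side is continuous and nonincreasing for $k>0$. As $k\to0$, it converges to the
same supremum with $k=0$. The latter is conformally invariant, and the Fourier transform in
$\mathcal S$ shows that it is equal to $\int v\zeta\,\cC(v\zeta)\,d\alpha$. Since $v^2=2bq^2$, we
recover \eqref{Q}. The estimate \eqref{garding} follows by interpolation, because $\cC$ is of
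order one.
\end{proof}

We shall use the following facts throughout.

\begin{lem}\label{elem}
For every solitary wave:
\begin{itemize}
\item[i)] $M_0=\inf M$ is positive;
\item[ii)] if $m<\infty$, then $b\le1$;
\item[iii)] if $M<2$ on $\Gamma$, then $|\theta|<\pi$ and
\begin{equation}\label{angle}
1-\cos\theta\le\tfrac12(M^2-M_0^2)\le\min\big(\tfrac12M^2,\ MH\big).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
If $\eta\le0$, then $M\ge b$. Otherwise, $\eta$ has a positive maximum. At this point
$\cC\eta\ge0$ by the maximum principle, so that $Z'=1+\cC\eta>0$ and $\cos\theta=1$. Hence
$\kappa=\ddot\eta\le0$ there, and $M=n-\kappa>0$. This proves i).

If $b>1$, the symbol $1+\xi^2-2b\,\cC(\xi)$ is negative near $\xi=1$, because $\cC(\xi)\ge|\xi|$.
The form with this symbol is then negative definite on subspaces of $C_c^\infty$ of any dimension.
We translate these subspaces to infinity, where $q$ and $W$ tend to $1$, and we get $m=\infty$.
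This proves ii).

To prove iii), we set $\mathcal E=\cos\theta+M^2/2$. By \eqref{bern}, we have
$\dot{\mathcal E}=-n\sin\theta$. Consider a maximal interval on which $\theta<0$. At its left end,
which may be $-\infty$, we have $\theta=0$ and $\mathcal E\ge1+M_0^2/2$. Starting from this end,
$\mathcal E$ increases as long as $\theta>-\pi$. The value $-\pi$ cannot be reached, since it would
give $\mathcal E<1$. Hence $\mathcal E\ge1+M_0^2/2$ on the whole interval. On an interval where
$\theta>0$, we argue in the same way from the right end. Finally, $M-M_0\le H$.
\end{proof}

\section{Comparison with a Schr\"odinger operator}\label{secschro}

We set
$$
\cH(\rho)=\int\Big(|\dot\rho|^2+(\cos\theta-M^2)|\rho|^2\Big)\,ds .
$$
This form depends only on the curve $\Gamma$ and on $b$.

\begin{prop}\label{schro}
In any depth, $m$ is at least the Morse index of $\cH$. In particular, $\cH\ge0$ if $m=0$.
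\end{prop}

\begin{proof}
We extend $Q$ to a Hermitian form on complex functions, which does not change its index. For
$u=q\zeta$, the inequality $\cC(\xi)\ge\xi$ gives
$$
2b\int\bar u\,\cC u\,d\alpha\ge2b\,\Im\int\bar u\,u'\,d\alpha=2\int n\,\Im(\bar\zeta\dot\zeta)\,ds .
$$
Since $W-n^2=\cos\theta-M^2$, we deduce that
$$
Q(\zeta)\le\int\Big(|\dot\zeta-in\zeta|^2+(\cos\theta-M^2)|\zeta|^2\Big)\,ds .
$$
For $\zeta=\rho\exp(i\int_0^sn)$, the right-hand side is $\cH(\rho)$.
\end{proof}

\begin{prop}\label{trough}
If $m=0$, then $0<M<3/2$ on $\Gamma$.
\end{prop}

\begin{proof}
We introduce the Lipschitz function
$$
U(M)=\max\Big(1-\frac{M^2}3-\frac{M^4}{20},\ 0\Big).
$$
It vanishes exactly for $M\ge M_*$, where $1<M_*<3/2$. We claim that
\begin{equation}\label{barrier}
\sqrt{1+U'(M)^2}<M^2+U(M)^2\qquad\text{for }M>0,
\end{equation}
where at $M_*$ either one-sided derivative may be used. This is clear for $M>M_*$. For $M\le M_*$,
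we set $X=M^2$ and compute
$$
M^2+U^2\ge1+\frac X3+\frac{X^3}{30},\qquad U'^2=\frac{4X}9+\frac{4X^2}{15}+\frac{X^3}{25}.
$$
Consequently,
$$
(M^2+U^2)^2-1-U'^2\ge\frac X{45}\big(10-7X+X^3\big)>0,
$$
which proves \eqref{barrier}.

Suppose that $M(s_0)\ge M_*$ for some $s_0$, and let
$$
\rho(s)=\exp\Big(-\Big|\int_{s_0}^sU(M(s'))\,ds'\Big|\Big).
$$
Since $M\to b\le1$ at infinity, $\rho$ decays exponentially. On $\pm(s-s_0)>0$, we have
$\dot\rho=\mp U\rho$ and
$$
(U\rho^2)^{\displaystyle\cdot}=(-U'\sin\theta\mp2U^2)\rho^2 .
$$
The function $U\rho^2$ vanishes at $s_0$ and at infinity. On each half-line, this gives
$\int\dot\rho^2=\int(-U^2\mp U'\sin\theta)\rho^2$. Hence
$$
\cH(\rho)\le\int\big(\cos\theta+|U'\sin\theta|-M^2-U^2\big)\rho^2\,ds<0
$$
by \eqref{barrier}. This contradicts Proposition~\ref{schro}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} i)]
If $m=0$, then $b-3/2<\eta<b$ by Proposition~\ref{trough}. Since $\eta\to0$ at infinity and
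$b\le1$, we have $\inf\eta>b-3/2$ and $H<3/2$. Moreover, $\cos\theta>-1/8$ by \eqref{angle}.
\end{proof}

\section{An upper bound given by the second derivative of the wave}\label{secsecond}

We shall work with the quantities
$$
r=\log\frac nM,\qquad p=\frac{\sin\theta}M,\qquad a=\frac{\dot n}n,
$$
which belong to $H^\infty$. By \eqref{bern}, they satisfy
\begin{equation}\label{ode}
\dot r=a+p,\qquad \dot p=(e^r-1)\cos\theta+p^2,\qquad \kappa=M(e^r-1).
\end{equation}
In particular, $r\not\equiv0$, since the surface is not flat.

\begin{prop}\label{second}
In any depth and for every real $f\in H^1$, we have $Q(f)\le\int\cT(f)\,ds$, where
\begin{equation}\label{T}
\cT(f)=(\dot f-a)^2-p^2+Wf^2-a^2\Big(f-\frac\kappa n\Big)
-\frac{\kappa^2\cos\theta}{nM}-\frac{2\kappa^3}n .
\end{equation}
\end{prop}

\begin{proof}
The function $Z''/Z'=\tau'+i\theta'$ is holomorphic and bounded. It is real on the bottom if
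$h<\infty$, and it belongs to the Hardy space $H^2$ if $h=\infty$. The Cauchy--Riemann equations
and Cauchy's theorem for $(Z''/Z')^3$ give
\begin{equation}\label{holo}
\cC\theta'=\tau'',\qquad \int\big(3\tau'^2\theta'-\theta'^3\big)\,d\alpha=0 .
\end{equation}
These are the only nonlocal relations that we need.

Let $u=qf$. Since $\cC$ is nonnegative, we have $\int(u-\theta'/b)\,\cC(u-\theta'/b)\,d\alpha\ge0$.
By \eqref{holo} and an integration by parts, this reads
$$
-2b\int u\,\cC u\,d\alpha\le4\int u'\tau'\,d\alpha-\frac2b\int\theta''\tau'\,d\alpha .
$$
We now pass to the arclength. We have
$$
\tau'=-\frac a{2q},\qquad \theta'=\frac\kappa q,\qquad u'=\dot f+\frac{af}2,\qquad
\theta''=\frac1{q^2}\Big(\dot\kappa-\frac{a\kappa}2\Big),\qquad \dot\kappa=na+\sin\theta .
$$
Therefore
\begin{equation}\label{step}
Q(f)\le\int\Big((\dot f-a)^2+Wf^2-a^2f+\frac{a\sin\theta}n-\frac{a^2\kappa}{2n}\Big)\,ds .
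\end{equation}
The second identity in \eqref{holo} becomes
$$
\int\Big(\frac{3a^2\kappa}{2n}-\frac{2\kappa^3}n\Big)\,ds=0 .
$$
Moreover, a direct differentiation gives
$$
\Big(\frac{\sin\theta}n-\frac{\sin\theta}M\Big)^{\displaystyle\cdot}
=-\frac{\kappa^2\cos\theta}{nM}-\frac{a\sin\theta}n-p^2,
$$
so that the right-hand side has integral zero. We add these two vanishing integrals to
\eqref{step}, and we obtain \eqref{T}.
\end{proof}

The choice $f=r$ cancels the first two terms in \eqref{T}. Let us set
$$
A(r)=r-1+e^{-r},\qquad B(r)=4\sinh^2\frac r2-r^2,\qquad
E(r)=(e^{2r}-1)r^2-2(e^r-1)^3e^{-r}.
$$
Since $W=\cos\theta+M^2(e^{2r}-1)$, we find
\begin{equation}\label{Tr}
\cT(r)=-a^2A(r)-B(r)\cos\theta+M^2E(r).
\end{equation}
The functions $A$ and $B$ are positive for $r\neq0$, and
\begin{equation}\label{taylor}
A=\frac{r^2}2+O(r^3),\qquad B=\frac{r^4}{12}+O(r^6),\qquad E=r^4+O(r^5)\qquad\text{as }r\to0 .
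\end{equation}
As $r\to-\infty$, we have $A\sim B\sim e^{-r}$ and $E\sim2e^{-r}$. Thus only the last term in
\eqref{Tr} can be positive when $\cos\theta\ge0$.

\section{Waves of small height}\label{secsmall}

In this section we prove Theorem~\ref{main} ii). In each of two cases, we exhibit a test function
$f$ and a Lipschitz function $\Psi$, tending to zero at infinity, such that almost everywhere
\begin{equation}\label{goal}
\cT(f)+\dot\Psi\le0,\qquad\text{with strict inequality where }r\neq0 .
\end{equation}
By Proposition~\ref{second}, this gives $Q(f)<0$.

\subsection{The case where $M$ is small}
Here $p$ and $r$ need not be small. This case contains the strongly nonlinear waves on a thin
layer.

\begin{lem}\label{thin}
There is an absolute constant $\mu\in(0,1)$ such that $m\ge1$ whenever $\sup M\le\mu$.
\end{lem}

\begin{proof}
By \eqref{angle}, we have $\cos\theta\ge1/2$ and $|\theta|\le2\mu$. We take
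$$
f=\min(r,3),\qquad \Psi=-20\,\theta\,(n-e^2M)_+ .
$$
The function $\Psi$ vanishes for $r\le2$. For $r>2$, we have $\kappa>0$, and since
$\theta\sin\theta\ge0$,
\begin{equation}\label{Psi1}
\dot\Psi\le-20\kappa(n-e^2M)-20\,\theta na\le-20\kappa(n-e^2M)+a^2+100\,\theta^2n^2 .
\end{equation}

The ratio $E/B$ is bounded on $(-\infty,3]$. Hence, for $\mu$ small, \eqref{Tr} gives
$$
\cT(f)\le-a^2A(r)-\tfrac14B(r)\qquad\text{for }r\le3 .
$$
This proves \eqref{goal} for $r\le2$.

For $2<r\le3$, we have $A\ge1$ and $n\le e^3\mu$. Thus
$\cT(f)+\dot\Psi\le-\frac14B(2)+400e^6\mu^4$, which is negative for $\mu$ small.

For $r>3$, we have $\dot f=0$, $f-\kappa/n\ge2$, $W\le\cos\theta+n^2$ and
$\kappa^2/(nM)=4\sinh^2(r/2)>9$. Hence \eqref{T} gives $\cT(f)\le-a^2+9n^2$. Moreover,
$$
\kappa(n-e^2M)=n^2(1-e^{-r})(1-e^{2-r})\ge\tfrac35n^2 .
$$
By \eqref{Psi1}, we get $\cT(f)+\dot\Psi\le(400\mu^2-3)n^2$, which is again negative for $\mu$
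small.
\end{proof}

\subsection{The case where $p$ is small}
When $M$ is close to $1$, the positive term in \eqref{Tr} is too large, and we have to correct the
test function.

\begin{lem}\label{flat}
There is an absolute constant $p_0>0$ such that $m\ge1$ whenever
$$
M^2\le\frac{25}{24},\qquad |\theta|\le\frac\pi2,\qquad |p|\le p_0\qquad\text{on }\Gamma .
$$
\end{lem}

\begin{proof}
We take
$$
f=\min(r,3)+p^2,\qquad \Psi=-2p^3-4p^3\tanh r-p\,g(r),
$$
where the smooth function $g$ will be chosen below. We have $\cos\theta=(1-M^2p^2)^{1/2}$. By
\eqref{ode}, the quantity $R=\cT(f)+\dot\Psi$ is therefore a function of $(r,p,a,M)$, and we regard
these as independent variables. All the constants below are absolute.

\medskip
\emph{Step 1: small values of $r$.} For $r\le3$, we have $\dot f-a=p+2p\dot p$, and hence
$$
\cT(f)=\cT(r)-a^2p^2+4p^2\dot p+4p^2\dot p^2+2Wrp^2+Wp^4 .
$$
In addition,
$$
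\dot\Psi=-6p^2\dot p-12p^2\dot p\tanh r-\dot p\,g(r)
-\Big(\frac{4p^3}{\cosh^2r}+p\,g'(r)\Big)(a+p).
$$
The cubic terms cancel in the sum, because
$$
-2p^2\dot p+2Wrp^2=2p^2\Big(M^2r(e^{2r}-1)-(e^r-1-r)\cos\theta-p^2\Big).
$$
Suppose first that $g(r)=r^3$, and let $\varrho=|r|+|p|$. By \eqref{taylor}, we get
$R=R_4+O(\varrho^5+a^2\varrho^3)$ for $\varrho\le1$, where
$$
R_4=\Big(M^2-\frac{13}{12}\Big)r^4+(4M^2-12)p^2r^2-5p^4
-a^2\Big(\frac{r^2}2+p^2\Big)-4ap^3-3apr^2 .
$$
We use the inequalities
$$
4|ap^3|\le\frac89a^2p^2+\frac92p^4,\qquad 3|apr^2|\le\frac38a^2r^2+6p^2r^2 .
$$
Since $M^2\le25/24$, they give
$$
R_4\le-\frac{r^4}{24}-\frac{p^4}2-\frac{a^2}9(r^2+p^2).
$$
Consequently, there is $r_0\in(0,1/4)$ such that, for $g(r)=r^3$,
\begin{equation}\label{near}
R\le-\frac{r^4}{48}\qquad\text{for }|r|\le2r_0,\quad|p|\le2r_0,\quad a\in\R .
\end{equation}

\medskip
\emph{Step 2: the choice of $g$.} We take $g$ such that
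$$
g=r^3\ \text{ for }|r|\le r_0,\qquad \frac g{r^3}\ge1\ \text{ for }r_0\le|r|\le2r_0,\qquad
g=\pm\Lambda e^{|r|}\ \text{ for }\pm r\ge2r_0,
$$
where $\Lambda\ge1$ is large. For $p=0$, we have
$$
R=-a^2A_*(r)+V(r,M)-(e^r-1)g(r).
$$
Here $A_*=A$ and $V=M^2E-B$ for $r\le3$, while for $r>3$
$$
A_*=1+e^{-r},\qquad V\le9(1+M^2e^{2r}).
$$
Let $\omega(r)=e^{2r}+e^{-r}$. We have $V\le C\omega$, and $(e^r-1)g\ge\Lambda\omega/C$ for
$|r|\ge2r_0$. We fix $\Lambda$ large enough for the second term to dominate. For
$r_0\le|r|\le2r_0$, we use \eqref{near} with $p=a=0$. We obtain $c_0>0$ such that
\begin{equation}\label{far}
R\big|_{p=0}\le-c_0\big(\omega(r)+(1+e^{-r})a^2\big)\qquad\text{for }|r|\ge r_0 .
\end{equation}

\medskip
\emph{Step 3: the values $|r|\ge r_0$.} For $|p|\le1/2$, we have the bounds
$$
1-\cos\theta\le Cp^2,\qquad |\dot p|\le C(1+e^r),\qquad |W|\le C(1+e^{2r}),\qquad
g^2+g'^2\le C\omega(r)(1+e^{-r}).
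$$
Moreover, $|g|$, $|g'|$, $|(e^r-1)g|$, $\sinh^2(r/2)$ and $(1+e^{2r})\min(r,3)^2$ are all bounded by
$C\omega(r)$. We insert these bounds in \eqref{T} and in the formula for $\dot\Psi$, and we use the
Cauchy--Schwarz inequality for the terms which are linear in $a$. This gives
$$
\Big|R-R\big|_{p=0}\Big|\le C|p|\big(\omega(r)+(1+e^{-r})a^2\big).
$$
By \eqref{far}, we thus have $R<0$ for $|r|\ge r_0$ and $|p|\le p_0$, provided that $p_0\le r_0$ is
small enough. Together with \eqref{near}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{main} ii)}
Assume that $m=0$ and $H\le\delta\le\mu/2$. By Lemma~\ref{thin}, we have $\sup M>\mu$, and hence
$M\ge\mu/2$ on $\Gamma$. By Lemma~\ref{elem}, we have $M\le b+H\le1+\delta$ and
$$
1-\cos\theta\le M\delta,\qquad p^2\le\frac{2(1-\cos\theta)}{M^2}\le\frac{4\delta}\mu .
$$
For $\delta$ small enough, Lemma~\ref{flat} applies and gives a contradiction. \qed

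\section{Waves of arbitrary height in deep water}\label{secdeep}

In this section, we assume that $m=0$. By Lemma~\ref{elem} and Propositions~\ref{schro} and
\ref{trough}, we then have
\begin{equation}\label{apriori}
b\le1,\qquad 0<M<\tfrac32,\qquad |\theta|<\pi,\qquad 1-\cos\theta\le\tfrac12M^2,\qquad \cH\ge0 .
\end{equation}

\subsection{Speeds close to the minimal phase speed}
Theorem~\ref{main} iii) follows from ii) and from the next statement, after decreasing $\delta$.

\begin{prop}\label{crit}
There are absolute constants $L_0$ and $C$ such that, if $m=0$, $L\ge L_0$, $h\ge L^2$ and
$b\ge1-L^{-2}$, then $H\le CL^{-1/3}$.
\end{prop}

\begin{proof}
We may assume that $L\ge4$, so that $b\ge9/10$ and $|\eta|\le1$. We fix a point $s_0$ of $\Gamma$,
with abscissa $x_0$, and we set
$$
K(Z)=\frac L{L+i(Z-x_0)},\qquad \rho=\big(\Re K|_\Gamma\big)^{1/2}.
$$
The function $K$ is holomorphic in $\Omega$, where $|K'|=\Re K/(L-z)$. On $\Gamma$, we thus have
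$|\dot K|\le2\rho^2/L$ and $|\dot\rho|\le\rho/L$. We shall estimate
$$
I=\int\rho^2\,ds,\qquad N=\int\rho^2(\eta^2+1-\cos\theta)\,ds .
$$

\medskip
\emph{Step 1: the mass of the wave.} We apply Cauchy's theorem in $\mathcal S$ to
$K(Z)(1/Z'-Z')$. If $h=\infty$, this is a product of two functions in the Hardy space $H^2$, and
its integral over $\beta=0$ vanishes. If $h<\infty$, the harmonic function $\Im Z-\beta$ is bounded
by $1$ and vanishes on the bottom. By reflection and the interior gradient estimate, $Z'$ is real
and $|Z'-1|\le2/h$ on the bottom. The integral of $\Re K$ over any horizontal line below the pole
is $\pi L$. In both cases, we get
$$
\Big|\Re\int_\Gamma K\,\big(ne^{-i\theta}-be^{i\theta}\big)\,ds\Big|\le\frac{CL}h\le\frac CL .
$$
Next, \eqref{bern} gives
$$
ne^{-i\theta}-be^{i\theta}=-\eta\cos\theta+i\dot Y,\qquad
Y=e^{-i\theta}-1+\tfrac12\eta^2-2b\eta,
$$
and $|Y|^2\le C(\eta^2+1-\cos\theta)$. After an integration by parts, we obtain
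\begin{equation}\label{mass}
\Big|\int\rho^2\eta\cos\theta\,ds\Big|\le\frac CL\big(\sqrt{NI}+1\big).
\end{equation}

\medskip
\emph{Step 2: the use of $\cH\ge0$.} We write
$$
\cos\theta-M^2=(1-b^2)\cos\theta+2b\eta\cos\theta-\big[\eta^2\cos\theta+(1-\cos\theta)M^2\big].
$$
The bracket is at least $(\eta^2+1-\cos\theta)/C$. Indeed, it is equal to
$\eta^2+b(2M-b)(1-\cos\theta)$, which settles the case $M\ge3/5$. If $M\le3/5$, then
$\cos\theta\ge4/5$ and $\eta\ge3/10$ by \eqref{apriori}. Consequently, $\cH(\rho)\ge0$ and
\eqref{mass} give $N\le CL^{-2}I+CL^{-1}(\sqrt{NI}+1)$, and hence
\begin{equation}\label{NI}
N\le\frac C{L^2}I+\frac CL .
\end{equation}

\medskip
\emph{Step 3: conclusion.} We have $\Re\int_\Gamma K\,dZ=\pi L$. Therefore
$$
\int\rho^2\cos\theta\,ds=\pi L-\int\eta\,\Im\dot K\,ds\le\pi L+\frac{2I}L,
$$
which gives $I\le2\pi L+2N$. For $L_0$ large, \eqref{NI} then yields $N\le C/L$. Now $\rho^2\ge1/4$
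for $|s-s_0|\le1$, and $\eta$ is $1$-Lipschitz in $s$. Hence $|\eta(s_0)|^3\le CN\le C/L$. Since
$s_0$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Slow waves}
We now prove Theorem~\ref{main} iv). Let $h=\infty$ and $b\le1/8$. Cauchy's theorem for
$(Z'-1)^2/Z'$ gives, after taking the real part,
\begin{equation}\label{null}
\int\Big((b+n)\cos\theta-2\sqrt{bn}\Big)\,ds=0 .
\end{equation}
We introduce
$$
\nu(M)=1-\frac7{20}\big((M+b)^2-4b^2\big).
$$
The concave function $\nu(M)-b/M$ vanishes at $M=b$, and it is positive at $M=3/2$ because
$b\le1/8$. On $(0,3/2)$, it follows that $\nu>0$ and that $M-b/\nu$ and $1-\nu$ both have the sign
of $M-b$. From $2\sqrt{bn}\le\nu n+b/\nu$ and \eqref{bern}, we deduce that
\begin{multline*}
(b+n)\cos\theta-2\sqrt{bn}\ \ge\ (\sin\theta-\theta\nu)^{\displaystyle\cdot}
+(1-\nu)\Big(M-\frac b\nu\Big)\\
+(b+M)\Big(\frac7{10}\,\theta\sin\theta-1+\cos\theta\Big).
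\end{multline*}
The first term on the right has integral zero, and the second one is nonnegative. By
\eqref{apriori}, we have $|\theta|<\theta_*=\arccos(-1/8)$. The function $\tan(\theta/2)/\theta$
increases on $(0,\pi)$, and its value at $\theta_*$ is less than
$\sqrt{9/7}\,/(\pi/2+1/8)<7/10$. Hence the last term is positive wherever $\theta\neq0$. This
contradicts \eqref{null} and ends the proof of Theorem~\ref{main}. \qed

\section{Transverse linear instability}\label{secinst}

Let $k>0$. After the elimination of $\varphi$, a mode of \eqref{lin} is a nonzero element of the
kernel of
$$
T(\sigma)=P+k^2+(\sigma-\cV^*)G_k^{-1}(\sigma+\cV)\ :\ H^1\to H^{-1}.
$$
For complex $\zeta$, we have
\begin{equation}\label{Tform}
\langle T(\sigma)\zeta,\zeta\rangle
=Q_k(\zeta)+\sigma^2\langle G_k^{-1}\zeta,\zeta\rangle+i\sigma\gamma(\zeta),
\end{equation}
where $\gamma(\zeta)$ is real, and vanishes if $\zeta$ is real.

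\begin{lem}\label{parity}
Assume that $m<\infty$. If $m(k)$ is odd and $T(0)$ is one-to-one, then $T(\sigma)$ has a
nontrivial kernel for some $\sigma>0$.
\end{lem}

\begin{proof}
We work with real functions. Let $\Pi$ be the $Q$-orthogonal projection on a negative subspace of
dimension $m$. Let $F:H^1\to H^{-1}$ be the symmetric operator defined by
$\langle F\zeta,\zeta\rangle=-Q(\Pi\zeta)$. It is nonnegative, it has finite rank, and
$Q(\zeta)+\langle F\zeta,\zeta\rangle\ge0$. By \eqref{Tform} and Lemma~\ref{mono}, the operator
$T(\sigma)+F$ is coercive on $H^1$ for every $\sigma\ge0$, and hence invertible. The determinant
$$
d(\sigma)=\det\big({\rm Id}-(T(\sigma)+F)^{-1}F\big)
$$
is thus a continuous real function, and it vanishes exactly when $T(\sigma)$ has a nontrivial
kernel.

The operator $(T(0)+F)^{-1}F$ is symmetric for the scalar product defined by $T(0)+F$. It has
exactly $m(k)$ eigenvalues larger than $1$, counted with multiplicity, and $1$ is not an
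eigenvalue. Hence $d(0)<0$.

On the other hand, $\langle G_k^{-1}\zeta,\zeta\rangle$ controls $|\zeta|_{H^{-1/2}}^2$. By
\eqref{garding}, if $\sigma$ is large, then $T(\sigma)+tF$ is coercive for every $t\in[0,1]$. For
such $\sigma$, the determinant of ${\rm Id}-t(T(\sigma)+F)^{-1}F$ does not vanish for $t\in[0,1]$,
so that $d(\sigma)>0$. Thus $d$ vanishes at some $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inst}]
We first prove i). By Lemma~\ref{mono}, a negative subspace of $Q_{k_1}$ of dimension $m(k_1)$
remains negative for $Q_k$ if $k-k_1>0$ is small. Conversely, $Q_{k_1}$ is negative definite on
any subspace where $Q_k\le0$. Hence, for these $k$, we have $m(k)=m(k_1)$ and $Q_k$ has a trivial
kernel. It remains to apply Lemma~\ref{parity}.

To prove ii), let $k_0$ be the supremum of the $k$ such that $m(k)\ge1$. By Lemma~\ref{mono}, we
have $0<k_0<\infty$. For $0<k<k_0$, the previous argument shows that $m(k)=1$ and that $Q_k$ has a
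trivial kernel, so that Lemma~\ref{parity} applies. For $k\ge k_0$, we have $Q_k\ge0$. If
$T(\sigma)\zeta=0$, we multiply \eqref{Tform} by $\bar\sigma$ and take the real part. This gives
$$
\Re\sigma\,\big(Q_k(\zeta)+|\sigma|^2\langle G_k^{-1}\zeta,\zeta\rangle\big)=0 .
$$
Thus $\zeta=0$ if $\Re\sigma>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormin}]
A minimizer has $m\le1$, and $m\ge1$ by Theorem~\ref{main}. The conclusion follows from
Theorem~\ref{inst} ii).
\end{proof}

\end{document}
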